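# A short proof of the Basit–Günzler theorem on mean classes and vector valued distributions

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a class $\mathcal A$ of Banach space valued distributions on the line, let $\mathcal D'_{\mathcal A}$ consist of the distributions whose convolutions with test functions lie in $\mathcal A$. Basit and Günzler proved that $\mathcal A\mapsto\mathcal D'_{\mathcal A}$ is idempotent, characterized $\mathcal D'_{\mathcal A}$ in several ways, and identified it with the union of the iterated mean classes of $\mathcal A$. We prove these results from three short lemmas, without Fourier transforms or complex analysis. The necessary factorization of test functions is obtained by an elementary recursion. Four hypotheses of the union formula, including the difference condition $(\Delta_1)$, are removed. The characterizations of almost periodic distributions follow quickly.

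**Contents**

§0. Introduction
§1. Notation, definitions and preliminaries
§2. Factorization and iteration completeness
§3. Distribution classes and mean classes
§4. Almost periodic distributions
References

## §0. Introduction

The aim of this note is a simpler proof of the main theorem of Basit and Günzler [3]. By this we mean the description of $\mathcal D'_{\mathcal A}$ that leads their abstract:

$$\mathcal D'_{\mathcal D'_{\mathcal A}}=\mathcal D'_{\mathcal A},\qquad \mathcal D'_{\mathcal A}=\bigcup_{n\ge0}\widetilde{\mathcal M}^n\mathcal A,\qquad \mathcal D'_{\mathcal A}\cap L^1_{loc}=\bigcup_{n\ge0}\mathcal M^n\mathcal A,$$

together with the structure theorem behind it [3, Theorems 2.10 and 2.11, Corollary 2.15, (2.19)]. We also reprove its principal application [3, Theorem 6.1].

The subject goes back to Schwartz [11, Chapter VI]. He characterized bounded and almost periodic distributions through their regularizations, using uniform boundedness and a parametrix. The extension to general classes in [3] has two further ingredients.

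The first is that every test function is a finite sum of convolutions of test functions. This is due to Rubel, Squires and Taylor [10] and to Dixmier and Malliavin [7], and it is quoted without proof in [3]. Yulmukhametov [12] later showed that one convolution suffices on the line. The simplest proofs of the finite sum version known to us are those of [7] and its expositions [4], [8]. They construct an entire function, estimate the Fourier transform of its reciprocal, and control the error caused by a final cutoff. The recent factorization theorem of [5] also rests on entire functions.

We keep from [7] the shape of the factorization and the idea of an infinite product of differential operators. However, we use first order factors and cut off the inverse of each factor *before* multiplying. Each step then changes the data arbitrarily little, and no quantitative estimate is needed. Such a step by step choice is in the spirit of Cohen's factorization theorem [6], and the use of infinite convolutions to produce test functions is classical [9, Theorem 1.3.5]. We have not found this proof in the literature.

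The second ingredient is a difference condition $(\Delta_1)$ on $\mathcal A$. In [3] it is transferred to the derived classes, and it is verified class by class in §4 and §7 there; see also [2]. We do not need it. One inclusion of the union formula holds because iterated means have smooth kernels. The other holds because the means $M_hf$ of a Lipschitz function converge uniformly to $f$.

In §1 we fix notation. In §2 we prove the factorization and the first identity. In §3 we prove the structure theorem and the union formulas together; Lemma 3.1 and the implications among (a)–(f) there are essentially Schwartz's arguments, which [3] also follows. In §4 we treat almost periodic distributions, avoiding the theory of almost periodic functions in topological groups used in [3].

Apart from elementary distribution theory, §§2–3 use only the theorems of Baire and Banach–Steinhaus. Section 4 adds the classical Bohr–Bochner theorem for functions. No result of [3] is assumed.

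## §1. Notation, definitions and preliminaries

Let $X$ be a Banach space over $\mathbb K=\mathbb R$ or $\mathbb C$. Put $\mathcal D=C_c^\infty(\mathbb R,\mathbb K)$ and $C_c^m=C_c^m(\mathbb R,\mathbb K)$, and write $\|f\|_{(m)}=\sum_{j\le m}\|f^{(j)}\|_\infty$. The space $\mathcal D'$ consists of the continuous linear maps $\mathcal D\to X$. The spaces $L^1_{loc}$, $L^\infty$, $C^\infty$ and $C_b$ (bounded continuous functions) are $X$-valued and are regarded as subspaces of $\mathcal D'$.

We write $f_a(t)=f(t+a)$, $\Delta_hf=f_h-f$, $T_a(\varphi)=T(\varphi_{-a})$ and $(T*\varphi)(t)=T(\varphi(t-\cdot))$. In every convolution below, all factors but at most one are scalar with compact support, so the usual rules apply.

For $h>0$ let $s_h$ be $1/h$ times the indicator function of $(-h,0)$. For $f\in L^1_{loc}$,

$$(f*s_h)(t)=M_hf(t):=\frac1h\int_0^hf(t+s)\,ds,\qquad h\,f'*s_h=\Delta_hf .$$

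**Definition 1.1** ([3]). For $\mathcal A\subset\mathcal D'$ put

$$\mathcal D'_{\mathcal A}=\{T\in\mathcal D':T*\varphi\in\mathcal A\text{ for all }\varphi\in\mathcal D\},$$
$$\widetilde{\mathcal M}\mathcal A=\{T\in\mathcal D':T*s_h\in\mathcal A\text{ for all }h>0\},\qquad \mathcal M\mathcal A=\widetilde{\mathcal M}\mathcal A\cap L^1_{loc}.$$

Powers denote iteration, with $\widetilde{\mathcal M}^0\mathcal A=\mathcal A$ and $\mathcal M^0\mathcal A=\mathcal A\cap L^1_{loc}$. The class $\mathcal A$ is *$C^\infty$-uniformly closed* if it contains every uniform limit of a sequence from $\mathcal A\cap C^\infty$.

Thus $T\in\widetilde{\mathcal M}^n\mathcal A$ means that $T*s_{h_1}*\cdots*s_{h_n}\in\mathcal A$ for all $h_1,\dots,h_n>0$. Since $M_h$ preserves $L^1_{loc}$, we have $\mathcal M^n\mathcal A=\widetilde{\mathcal M}^n\mathcal A\cap L^1_{loc}$.

Let $\mathcal D_{L^1}$ be the space of smooth scalar functions for which all the seminorms $\|\psi^{(j)}\|_{L^1}$ are finite. It contains $\mathcal D$ densely. So the space $(\mathcal D_{L^1})'$ of continuous linear maps $\mathcal D_{L^1}\to X$ is a subspace of $\mathcal D'$. It carries the topology of uniform convergence on bounded sets.

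We record three elementary facts.

**(1.1)** For $\varphi\in\mathcal D$ the set $U_\varphi=\{\varphi(t-\cdot):t\in\mathbb R\}\subset\mathcal D$ is bounded in $\mathcal D_{L^1}$, and $\|T*\varphi\|_\infty=\sup_{\psi\in U_\varphi}\|T(\psi)\|$.

**(1.2)** The map $G\mapsto G^{(n)}$ is continuous from $C_b$ to $(\mathcal D_{L^1})'$, because $\|G^{(n)}(\psi)\|\le\|G\|_\infty\|\psi^{(n)}\|_{L^1}$.

**(1.3)** If $u_1,\dots,u_{k+2}$ are compactly supported scalar functions of bounded variation, then $u_1*\cdots*u_{k+2}\in C_c^k$. Indeed, its $k$-th derivative is the convolution of the finite measures $u_1',\dots,u_k'$ with the continuous function $u_{k+1}*u_{k+2}$.

## §2. Factorization and iteration completeness

**Lemma 2.1.** *For every $\varphi\in\mathcal D$ there are $\psi,g,w\in\mathcal D$ with $\varphi=\psi*g+\varphi*w$.*

*Proof.* Given $a>0$, choose a smooth $\chi:\mathbb R\to[0,1]$ that equals $1$ near $0$ and is supported in $[-a,a]$. For $\lambda>0$ put

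$$u(t)=\lambda e^{-\lambda t}\chi(t),\qquad r(t)=-e^{-\lambda t}\chi'(t)\qquad(t>0),$$

and $u(t)=r(t)=0$ for $t\le0$. Both functions are supported in $[0,a]$, $u$ has bounded variation, and $r\in\mathcal D$. Differentiation gives

$$u+\lambda^{-1}u'=\delta-r.\tag{2.1}$$

Let $\lambda\to\infty$ with $\chi$ fixed. Then $r\to0$ in $\mathcal D$, since $\chi'$ vanishes near $0$. Also $u$ is an approximate identity: $u\ge0$, $\int u\le1$, and $\int_0^\varepsilon u\to1$ for each $\varepsilon>0$. Hence $\|f*u-f\|_{(k)}\to0$ for every $f\in C_c^k$.

Start with $\psi_0=\varphi$, $g_0=\delta$, $w_0=0$. At step $n\ge1$ take $a=2^{-n}$ and, for a value of $\lambda$ to be chosen, set

$$\psi_n=\psi_{n-1}+\lambda^{-1}\psi_{n-1}',\qquad g_n=g_{n-1}*u,\qquad w_n=w_{n-1}+r-w_{n-1}*r .$$

Then $\psi_n,w_n\in\mathcal D$ and $\operatorname{supp}\psi_n\subset\operatorname{supp}\varphi$, while $g_n$ and $w_n$ are supported in $[0,1-2^{-n}]$. By (2.1) and the definition of $w_n$,

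$$\psi_n*g_n=\psi_{n-1}*g_{n-1}*(\delta-r),\qquad \delta-w_n=(\delta-w_{n-1})*(\delta-r).$$

Induction therefore gives

$$\psi_n*g_n=\varphi-\varphi*w_n.\tag{2.2}$$

For $n=1,2$ take $\lambda=1$. For $n\ge3$ we have $g_{n-1}\in C_c^{n-3}$ by (1.3). So the three increments $\psi_n-\psi_{n-1}$, $g_n-g_{n-1}$, $w_n-w_{n-1}$ tend to $0$ in $\|\cdot\|_{(n-3)}$ as $\lambda\to\infty$. Choose $\lambda$ so that each has norm at most $2^{-n}$.

For every $k$, the three sequences then eventually lie in $C_c^k$ and are Cauchy in $\|\cdot\|_{(k)}$. Their supports stay in a fixed compact set, so their limits $\psi,g,w$ belong to $\mathcal D$. Let $n\to\infty$ in (2.2). ∎

**Theorem 2.2** ([3, Theorem 2.10]). *If $\mathcal A\subset\mathcal D'$ is closed under addition, then $\mathcal D'_{\mathcal D'_{\mathcal A}}=\mathcal D'_{\mathcal A}$.*

*Proof.* The left side consists of the $T$ with $T*(\varphi_1*\varphi_2)\in\mathcal A$ for all $\varphi_1,\varphi_2\in\mathcal D$. It contains $\mathcal D'_{\mathcal A}$, since $\varphi_1*\varphi_2\in\mathcal D$. Conversely, for such a $T$ and any $\varphi\in\mathcal D$, Lemma 2.1 gives $T*\varphi=T*(\psi*g)+T*(\varphi*w)\in\mathcal A$. ∎

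**Remark 2.3.** Every proof of Theorem 2.2 must establish a factorization. Take $X=\mathbb K$, $T=\delta$, and let $\mathcal A$ be the set of finite sums of convolutions of two test functions. The theorem then says that $\mathcal A=\mathcal D$.

## §3. Distribution classes and mean classes

**Lemma 3.1.** *For each $T\in\mathcal D'_{L^\infty}$ there is $m\in\mathbb N$ with the following properties.*

(i) *For every $\kappa\in C_c^m$ there are $\varphi_j\in\mathcal D$ with $T*\varphi_j\to T*\kappa$ uniformly. In particular $T*\kappa\in C_b$.*

(ii) *There are $\zeta\in\mathcal D$ and $\kappa\in C_c^m$ with $T=T*\zeta+(T*\kappa)^{(m+2)}$.*

*Consequently $\mathcal D'_{L^\infty}=(\mathcal D_{L^1})'$.*

*Proof.* (i) Consider the Fréchet space of test functions supported in $[-1,1]$. On it the linear maps $\varphi\mapsto(T*\varphi)(t)$, $t\in\mathbb R$, are continuous and pointwise bounded. The Banach–Steinhaus theorem gives $C$ and $m$ such that, on this space,

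$$\|T*\varphi\|_\infty\le C\|\varphi\|_{(m)}.\tag{3.1}$$

Both sides are unchanged when $\varphi$ is translated. By a partition of unity, (3.1) therefore holds for supports in any given compact set, with a larger $C$ and the same $m$.

Mollify $\kappa$ to obtain $\varphi_j\in\mathcal D$, supported in a fixed compact set, with $\|\varphi_j-\kappa\|_{(m)}\to0$. The sequence $T*\varphi_j$ converges to $T*\kappa$ as distributions, and by (3.1) it is Cauchy in $C_b$.

(ii) Let $\chi\in\mathcal D$ equal $1$ near $0$, and put $\kappa(t)=\chi(t)\max(t,0)^{m+1}/(m+1)!$. Then $\kappa\in C_c^m$ and $\zeta:=\delta-\kappa^{(m+2)}\in\mathcal D$. Convolve this identity with $T$.

Finally, (i), (ii) and (1.2) give $\mathcal D'_{L^\infty}\subset(\mathcal D_{L^1})'$. The reverse inclusion follows from (1.1). ∎

The next lemma uses the Baire argument and averaging identity of [3, Lemma 4.12], in a special case where the proof is very short.

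**Lemma 3.2.** *Let $f\in C^1(\mathbb R,X)$. If $\Delta_hf$ and $\Delta_hf'$ are bounded for each $h>0$, then $f'$ is bounded.*

*Proof.* The closed sets $\{h\in[1,2]:\|\Delta_hf'\|_\infty\le k\}$, $k\in\mathbb N$, cover $[1,2]$. By Baire's theorem one of them contains an interval $[a,b]$ with $a<b$. Then

$$(b-a)f'(t)=\Delta_bf(t)-\Delta_af(t)-\int_a^b\Delta_hf'(t)\,dh$$

is bounded in $t$. ∎

**Theorem 3.3.** *Let $\mathcal A\subset\mathcal D'_{L^\infty}$ be $C^\infty$-uniformly closed and closed under addition, with $\mathcal A*\mathcal D\subset\mathcal A$. For $T\in\mathcal D'$ the following are equivalent:*

(a) $T\in\mathcal D'_{\mathcal A}$;

(b) $T=F+G^{(n)}$ *for some $n\ge0$ and continuous $F,G\in\mathcal A$;*

(c) *$T$ is a finite sum $\sum_jF_j^{(k_j)}$ with $F_j\in\mathcal A$ and $k_j\ge0$;*

(d) *$T\in(\mathcal D_{L^1})'$, and $T$ is the limit in this space of a sequence from $\mathcal A\cap C^\infty$;*

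(e) *some sequence from $\mathcal A$ converges to $T$ uniformly on every subset of $\mathcal D$ that is bounded in $\mathcal D_{L^1}$;*

(f) *$T$ lies in the closure of $\mathcal A$ in $(\mathcal D_{L^1})'$;*

(g) $T\in\widetilde{\mathcal M}^n\mathcal A$ *for some $n\ge0$.*

The equivalence of (a)–(f) is [3, Theorem 2.11].

*Proof.* Theorem 2.2, applied to $L^\infty$, gives

$$\mathcal D'_{\mathcal A}\subset\mathcal D'_{\mathcal D'_{L^\infty}}=\mathcal D'_{L^\infty}.\tag{3.2}$$

(a) ⇒ (b), (d), (g): By (3.2), Lemma 3.1 applies to $T$. Put $n=m+2$. Since $\mathcal A$ is $C^\infty$-uniformly closed, part (i) shows that

$$T*\kappa\in\mathcal A\cap C_b\qquad\text{for all }\kappa\in C_c^m.$$

The kernels $s_{h_1}*\cdots*s_{h_n}$ belong to $C_c^m$ by (1.3), and this gives (g). The kernels $\zeta,\kappa$ of part (ii) give (b). For this $\kappa$, take $\varphi_j$ as in part (i) and put $\phi_j=T*(\zeta+\varphi_j^{(n)})\in\mathcal A\cap C^\infty$. By (1.2),

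$$T-\phi_j=(T*\kappa-T*\varphi_j)^{(n)}\to0\quad\text{in }(\mathcal D_{L^1})',$$

which gives (d).

(b) ⇒ (c) ⇒ (a): The first implication is trivial. For the second, $T*\varphi=\sum_jF_j*\varphi^{(k_j)}\in\mathcal A$.

(d) ⇒ (e), (f): This is immediate.

(e) or (f) ⇒ (a): Fix $\varphi\in\mathcal D$. Either condition provides $S_j\in\mathcal A$ converging to $T$ uniformly on $U_\varphi$. By (1.1), $T*\varphi$ is the uniform limit of the functions $S_j*\varphi\in\mathcal A\cap C^\infty$. So $T*\varphi\in\mathcal A$.

(g) ⇒ (a): We have $\mathcal A\subset\mathcal D'_{\mathcal A}$, and $\widetilde{\mathcal M}$ preserves inclusions. By induction it suffices to prove $\widetilde{\mathcal M}\mathcal D'_{\mathcal A}\subset\mathcal D'_{\mathcal A}$.

So let $T*s_h\in\mathcal D'_{\mathcal A}$ for all $h>0$, and put $f=T*\varphi$ with $\varphi\in\mathcal D$. By (3.2), the functions

$$\Delta_hf=h\,(T*s_h)*\varphi',\qquad \Delta_hf'=h\,(T*s_h)*\varphi''$$

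are bounded for each $h>0$. By Lemma 3.2, $f'$ is bounded, so $\|M_hf-f\|_\infty\le h\|f'\|_\infty\to0$ as $h\to0$. Since $M_hf=(T*s_h)*\varphi\in\mathcal A\cap C^\infty$, we conclude that $f\in\mathcal A$. ∎

**Corollary 3.4.** *For $\mathcal A$ as in Theorem 3.3,*

$$\mathcal D'_{\mathcal A}=\bigcup_{n\ge0}\widetilde{\mathcal M}^n\mathcal A,\qquad \mathcal D'_{\mathcal A}\cap L^1_{loc}=\bigcup_{n\ge0}\mathcal M^n\mathcal A .$$

*Proof.* The first formula is (a) ⇔ (g). Intersect it with $L^1_{loc}$ to get the second. ∎

**Remark 3.5.** In [3, Corollary 2.15 and (2.19)] these formulas are proved under four additional hypotheses:

- $\mathcal A$ is real linear;
- $\mathcal A$ is invariant under positive translations;
- $\mathcal A\subset\mathcal M\mathcal A$;
- $(\Delta_1)$ holds: if $f\in L^1_{loc}$ and $\Delta_hf\in\mathcal A$ for all $h>0$, then $f-M_1f\in\mathcal A$.

None of these was used above.

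## §4. Almost periodic distributions

For a Banach space $Z$, let $AP(\mathbb R,Z)$ be the uniform closure of the $Z$-valued trigonometric polynomials (written with sines and cosines if $\mathbb K=\mathbb R$). Put $AP=AP(\mathbb R,X)$. For $1\le p<\infty$, the Stepanoff class $S^pAP$ is the closure of the $X$-valued trigonometric polynomials in the norm $\|f\|_{S^p}=\sup_t\big(\int_t^{t+1}\|f(s)\|^p\,ds\big)^{1/p}$.

We use the Bohr–Bochner theorem [1, Chapters 1, 2]. It states that for $y\in C_b(\mathbb R,Z)$ the following are equivalent:

- $y\in AP(\mathbb R,Z)$;
- for every $\varepsilon>0$ the set $\{\tau:\|y_\tau-y\|_\infty\le\varepsilon\}$ is relatively dense, that is, it meets every interval of some fixed length;
- the translates of $y$ form a relatively compact subset of $C_b(\mathbb R,Z)$.

Let $Y=\mathcal D'_{L^\infty}=(\mathcal D_{L^1})'$. Give $Y$ either the topology of $(\mathcal D_{L^1})'$ or the topology of uniform convergence on those subsets of $\mathcal D$ that are bounded in $\mathcal D_{L^1}$. Both occur in [3], and the proof below works for each.

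**Theorem 4.1** ([3, Theorem 6.1]). *For $T\in Y$ the following are equivalent:*

(a) $T\in\mathcal D'_{AP}$;

(b) $T\in\mathcal D'_{S^pAP}$ *for some, or for every, $p\in[1,\infty)$;*

(c) *for each neighborhood $V$ of $0$, the set $\{\tau:T_\tau-T\in V\}$ is relatively dense;*

(d) *every sequence of translates of $T$ has a convergent subsequence;*

(e) *every sequence of translates of $T$ has a convergent subnet;*

(f) *every net of translates of $T$ has a convergent subnet;*

(g) *the set of translates of $T$ is totally bounded, or equivalently relatively compact;*

(h) *the map $l\mapsto T_l$ can be approximated uniformly on $\mathbb R$ by $Y$-valued trigonometric polynomials;*

(i) $T=F+G^{(n)}$ *for some $F,G\in AP$ and $n\ge0$;*

(j) *$T$ is the limit of a sequence from $AP$, or equivalently of a net from $\mathcal D'_{AP}$.*

*Proof.* (a) ⇔ (i) ⇔ (j): The class $AP$ satisfies the hypotheses of Theorem 3.3. This gives (a) ⇔ (i) and shows that (a) implies the sequential form of (j). That form implies the net form, since $AP\subset\mathcal D'_{AP}$. The net form implies (a) by (1.1), since $AP$ is uniformly closed.

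(a) ⇔ (b): Convolution with $\varphi\in\mathcal D$ preserves trigonometric polynomials, and $\|f*\varphi\|_\infty\le C_\varphi\|f\|_{S^p}$. Hence $AP\subset S^pAP\subset\mathcal D'_{AP}$. By Theorem 2.2,

$$\mathcal D'_{AP}\subset\mathcal D'_{S^pAP}\subset\mathcal D'_{\mathcal D'_{AP}}=\mathcal D'_{AP}.$$

(i) ⇒ each of (c)–(h) ⇒ (a): Let P be any one of the properties (c)–(h), counting the two forms of (g) separately. It makes sense for an element $y$ of any Hausdorff locally convex space on which translations act. It passes from $y$ to $Ly$ whenever $L$ is continuous, linear and commutes with translations.

In $C_b(\mathbb R,Z)$, property P is equivalent to $y\in AP(\mathbb R,Z)$. For (c)–(g), this is the Bohr–Bochner theorem together with the usual descriptions of compactness in a Banach space. For (h), evaluation at $0$ gives one direction. Conversely, if a trigonometric polynomial $\pi$ is within $\varepsilon$ of $y$, then $l\mapsto\pi_l$ is a $C_b(\mathbb R,Z)$-valued trigonometric polynomial within $\varepsilon$ of $l\mapsto y_l$.

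Now consider the maps

$$C_b(\mathbb R,X\times X)\to Y,\quad(F,G)\mapsto F+G^{(n)},\qquad\text{and}\qquad Y\to C_b,\quad S\mapsto S*\varphi\quad(\varphi\in\mathcal D).$$

They are linear, commute with translations, and are continuous by (1.2) and (1.1) respectively. The first shows that (i) implies P. The second shows that P implies $T*\varphi\in AP$ for every $\varphi\in\mathcal D$, which is (a). ∎
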